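\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\HH{{\mathbb{H}}}
\def\PP{{\mathbb{P}}}

\title[Gauss map of minimal surfaces in $\R^4$]{Exceptional values of the Gauss map of algebraic minimal surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gauss map of a minimal surface in $\R^4$ is a pair of meromorphic functions. For a non-flat complete surface of finite total curvature, Hoffman and Osserman showed that one of the two omits at most three values. We prove that this bound is sharp in every positive genus, which settles the four-dimensional version of Osserman's problem. We also classify the examples of least absolute total curvature, and construct a surface for which the two functions omit four and three values.
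\end{abstract}
\maketitle

\section{Introduction}
The Gauss map of an oriented minimal surface in $\R^4$ takes its values in $\PP^1\times\PP^1$, and so consists of two meromorphic functions $g_1$ and $g_2$. Let $D_i$ be the number of exceptional (that is, omitted) values of $g_i$. Fujimoto \cite{F} proved that $\min(D_1,D_2)\le4$ for a non-flat complete surface, and examples show that $4$ cannot be lowered \cite{MO}.

A complete minimal surface is called algebraic if its total curvature is finite. For such surfaces Hoffman and Osserman \cite{HO} had obtained in 1980 the stronger bound $\min(D_1,D_2)\le3$. It extends the theorem of Osserman \cite{O} in $\R^3$, whose sharpness is a well-known open problem (see \cite{Ma} for a recent account). Kawakami, Kobayashi and Miyaoka \cite{KKM} explained Osserman's bound by comparing the degree of the Gauss map with the topology of the surface, and their argument shows exactly where the period condition enters. Kawakami \cite{Ka} carried this over to $\R^4$, and left open whether the bound of Hoffman and Osserman is attained \cite[\S3]{Ka}:
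\begin{center}
{\em Is there a non-flat algebraic minimal surface in $\R^4$\\ for which both $g_1$ and $g_2$ omit three values?}
\end{center}
Kawakami and Watanabe \cite{KW} treated genus zero, where the bound drops to $2$, and gave examples with $D_1=D_2=2$. As far as we know, no example with a larger minimum has been found in any genus.

We answer the question affirmatively in every positive genus (Theorem \ref{main}). The basic example is a square torus with four planar ends. The same theorem gives a surface of genus $7$ with $(D_1,D_2)=(4,3)$, just one value short of the excluded pair $(4,4)$. We then show that three exceptional values for both maps require absolute total curvature at least $16\pi$, and that our tori are the only surfaces for which equality holds (Theorem \ref{rigid}).

Our method is to use the degree count of \cite{KKM} as a means of construction. When all its error terms are kept, it becomes an identity (Proposition \ref{count}). This identity tells us to look for surfaces on which both Gauss maps are unbranched coverings of punctured spheres. Such data leave no conformal parameter with which to close the periods. In $\R^4$, however, the two Gauss maps can be moved by independent M\"obius transformations, and in our examples this freedom is enough. The problem in $\R^3$ is not decided here (\S6).

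\section{Preliminaries}
General references for this section are \cite{HO} and \cite{Ka}. All surfaces are connected, oriented and immersed. A conformal minimal immersion $x\colon M\to\R^4$ has the form $x=\Re\int\phi$, where $\phi=(\phi_1,\dots,\phi_4)$ is a quadruple of holomorphic differentials. We identify $\C^4$ with the space of complex $2\times2$ matrices by
\begin{equation}\label{matrix}
\phi\longleftrightarrow\Phi=
\begin{pmatrix}\phi_1-i\phi_2&-\phi_3+i\phi_4\\ \phi_3+i\phi_4&\phi_1+i\phi_2\end{pmatrix}.
\end{equation}
Then $\det\Phi=\sum\phi_j^2$, and $\R^4$ becomes the algebra of quaternions $\HH=\R\cdot SU(2)$. The real part $\Re$ is the projection $\HH\oplus i\HH\to\HH$, so it commutes with multiplication by elements of $SU(2)$. A matrix $\Phi$ of holomorphic differentials on $M$ defines a conformal minimal immersion $\Re\int\Phi$ if and only if it satisfies
\begin{quote}
(C) $\det\Phi=0$;\\
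(R) $\Phi$ vanishes nowhere on $M$;\\
(P) $\int_\gamma\Phi\in i\HH$ for every cycle $\gamma$ in $M$.
\end{quote}
In terms of the entries, the period condition (P) reads
\begin{equation}\label{period}
\int_\gamma\Phi_{22}=-\overline{\int_\gamma\Phi_{11}}\,,\qquad
\int_\gamma\Phi_{21}=\overline{\int_\gamma\Phi_{12}}\,.
\end{equation}
Since $\Phi$ has rank one, we can write
\[
\Phi=\begin{pmatrix}1\\ g_1\end{pmatrix}\begin{pmatrix}1&g_2\end{pmatrix}\omega\,,
\]
and $(g_1,g_2)$ is the Gauss map. A reflection of $\R^4$ interchanges the roles of $g_1$ and $g_2$. Replacing $\Phi$ by $A\Phi B$ with $A,B\in GL(2,\C)$ changes $g_1$ and $g_2$ by M\"obius transformations. It preserves (C) and (R), but in general not (P).

\begin{theorem}[Huber \cite{H}, Chern--Osserman \cite{CO}]\label{HCO}
If $x\colon M\to\R^4$ is algebraic, then $M=\overline M\setminus\{p_1,\dots,p_k\}$ for a compact Riemann surface $\overline M$, and $\Phi$ is meromorphic on $\overline M$ with a pole of order $\mu_j\ge2$ at each $p_j$.
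\end{theorem}

Conversely, a meromorphic $\Phi$ which satisfies (C), (R), (P) on $M$ and has a pole at each $p_j$ defines an algebraic minimal surface. The end $p_j$ is an {\em embedded planar end} if $\mu_j=2$ and $\Phi$ has no residue there. We write $G$ for the genus of $\overline M$ and $d_i$ for the degree of $g_i$ on $\overline M$. The total curvature is
\[
\tau(M)=-2\pi(d_1+d_2)\,.
\]

\begin{theorem}[Hoffman--Osserman {\cite[Theorem 6.10]{HO}}]\label{HOthm}
An algebraic minimal surface in $\R^4$ for which $g_1$ and $g_2$ both omit more than three values is a plane.
\end{theorem}

If exactly one of the $g_i$ is constant, the other omits at most two values, and this is known to be sharp \cite[\S3]{Ka}. We therefore assume from now on that {\em neither $g_1$ nor $g_2$ is constant}. Each $g_i$ then maps $\overline M$ onto $\PP^1$, so all its exceptional values are found among its values at the ends.

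\section{Extremal surfaces and the main results}
\begin{definition}
An algebraic minimal surface in $\R^4$ is {\em extremal} if $D_1\ge3$ and $D_2\ge3$.
\end{definition}

Let $k_i$ be the number of ends at which $g_i$ takes one of its exceptional values, and let $n_i$ be the sum of the branching orders of $g_i$ at all other points of $\overline M$. The next proposition is the count of \cite[\S4]{KKM} and \cite[\S3]{Ka}, with no term discarded.

\begin{proposition}\label{count}
An extremal surface satisfies
\begin{equation}\label{identity}
\sum_{i=1}^2\bigl\{(D_i-3)d_i+(k-k_i)+n_i\bigr\}+\sum_{j=1}^k(\mu_j-2)=2G-2\,.
\end{equation}
In particular $G\ge1$. If $G=1$, then all $\mu_j=2$, $d_1=d_2=k$, and each $g_i$ is an unbranched covering map from $M$ onto a sphere with three punctures.
\end{proposition}

Thus in genus one we need a punctured torus which covers the thrice-punctured sphere by each of two maps. Our main result is that the period problem can be solved for data of this kind.

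\begin{theorem}\label{main}
Extremal surfaces exist. More precisely:
\begin{enumerate}
\item[\rm(i)] There is a family $x_\lambda$ $(\lambda>0)$ of algebraic minimal surfaces in $\R^4$ of genus one, with four embedded planar ends and total curvature $-16\pi$, for which $D_1=D_2=3$.
\item[\rm(ii)] For every $G\ge1$ there is an algebraic minimal surface in $\R^4$ of genus $G$ with $D_1=D_2=3$.
\item[\rm(iii)] There is an algebraic minimal surface in $\R^4$ of genus seven, with twelve embedded planar ends and total curvature $-72\pi$, for which $D_1=4$ and $D_2=3$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{HOthm}, Proposition \ref{count} and the genus zero examples of \cite{KW}, this gives the sharp bound in each genus.

\begin{corollary}
Among algebraic minimal surfaces of genus $G$ in $\R^4$ with non-constant $g_1$ and $g_2$, the largest value of $\min(D_1,D_2)$ is $2$ if $G=0$, and is $3$ if $G\ge1$.
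\end{corollary}

\begin{remark}
Several classical devices enter the proof. In (i), the symmetry of the square torus reduces the period problem to one equation, as it does for the Chen--Gackstatter surface \cite{CG}; Soret and Ville \cite{SV} have studied one-ended square tori in $\R^4$. The surfaces in (ii) are coverings of those in (i), obtained by the method recalled in \cite[Remark 3.6]{KKM}. In (iii) we use an algebraic triangle function of Schwarz \cite{S}, and the substitution $\Phi\mapsto A\Phi B$, which is a four-dimensional relative of the L\'opez--Ros deformation \cite{LR}.
\end{remark}

\section{Proof}
We begin with Proposition \ref{count}. Let $K$ be a canonical divisor of $\overline M$, and let $L_i$ be a fibre of $g_i$, counted with multiplicity. For a non-zero constant row $v$ and column $w$, the divisor of the differential $v\Phi w$ is a fibre of $g_1$ plus a fibre of $g_2$ minus $\sum\mu_jp_j$. Hence
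\begin{equation}\label{degree}
L_1+L_2\sim K+\sum_{j=1}^k\mu_jp_j\,,\qquad d_1+d_2=2G-2+\sum_{j=1}^k\mu_j\,,
\end{equation}
where $\sim$ is linear equivalence. The branching orders of $g_i$ over its exceptional values add up to $D_id_i-k_i$, so the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
(D_i-2)d_i+(k-k_i)+n_i=2G-2+k\,.
\end{equation}
Adding these for $i=1,2$ and subtracting (\ref{degree}) yields (\ref{identity}). Every term on the left of (\ref{identity}) is non-negative, so $G\ge1$. For $G=1$ they all vanish, and (\ref{RH}) gives $d_i=k$.
\qed

\subsection*{Proof of Theorem \ref{main} (i) and (ii)}
Let $T$ be the compact Riemann surface of genus one defined by
\[
s^2=1-t^4.
\]
Let $M$ be obtained from $T$ by deleting the two points with $t=0$ and the two points with $t=\infty$. Put
\[
I_m=\int_0^1\frac{t^m\,dt}{\sqrt{1-t^4}}\,,\qquad c=\frac{2I_2}{I_0}>0\,,
\]
and for $\lambda>0$ define
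\begin{equation}\label{torus}
\Phi_\lambda=\begin{pmatrix}c/s&c/(\lambda t^2)\\ \lambda&s/t^2\end{pmatrix}dt\,,
\qquad g_1=\frac{\lambda s}{c}\,,\qquad g_2=\frac{s}{\lambda t^2}\,.
\end{equation}
Condition (C) is clear. The orders of the entries are listed below; they have no other zeros or poles.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $t=0$ & $s=0$ & $t=\infty$\\\hline
$dt/s$ & $0$ & $0$ & $0$\\\hline
$dt$ & $0$ & $1$ & $-2$\\\hline
$dt/t^2$ & $-2$ & $1$ & $0$\\\hline
$s\,dt/t^2$ & $-2$ & $2$ & $-2$\\\hline
\end{tabular}
\end{center}
So (R) holds, and $\Phi_\lambda$ has a double pole at each of the four ends.

The off-diagonal entries are exact. For the diagonal ones put $\eta=t^2dt/s$. Differentiation gives
\begin{equation}\label{exact}
\frac{s\,dt}{t^2}=-d\Bigl(\frac st\Bigr)-2\eta\,,\qquad
\frac{dt}{t^2s}=-d\Bigl(\frac st\Bigr)-\eta\,.
\end{equation}
The poles of $\eta$ lie at $t=\infty$, where $\eta=\pm i(1+O(t^{-4}))dt$. Thus $\eta$ and $\Phi_\lambda$ have no residues, and (\ref{period}) reduces to
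\begin{equation}\label{torusperiod}
2\int_\gamma\eta=c\,\overline{\int_\gamma\frac{dt}{s}}\qquad(\gamma\in H_1(T,\Z))\,.
\end{equation}
Let $\alpha$ be the cycle lying over the segment $-1\le t\le1$, suitably oriented, and let $\beta$ be its image under $(t,s)\mapsto(it,s)$. Then
\[
\int_\alpha\frac{dt}{s}=4I_0\,,\quad\int_\alpha\eta=4I_2\,,\quad
\int_\beta\frac{dt}{s}=4iI_0\,,\quad\int_\beta\eta=-4iI_2\,.
\]
Hence (\ref{torusperiod}) holds for $\alpha$ and $\beta$. These cycles span $H_1(T,\R)$, since the two periods of $dt/s$ are independent over $\R$. This proves (P), and $x_\lambda=\Re\int\Phi_\lambda$ is an algebraic minimal surface with four embedded planar ends.

The ends are precisely the points where $s\in\{1,-1,\infty\}$. As $(s/t^2)^2=t^{-4}-1$, they are also precisely the points where $s/t^2\in\{i,-i,\infty\}$. Therefore $D_1=D_2=3$. Each of $s$ and $s/t^2$ has two double poles, so $d_1=d_2=4$ and $\tau(M)=-16\pi$. This proves (i).

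For (ii), take a cyclic covering of $T$ of degree $G$ which is totally branched over two of the ends and unbranched elsewhere. It has genus $G$. Over $M$ it is a finite unbranched covering, so its composition with $x_\lambda$ is an algebraic minimal surface with the same Gauss image.
\qed

\subsection*{Proof of Theorem \ref{main} (iii)}
We first construct $g_1$. Identify $\PP^1$ with the unit sphere, and let $V=\{v_0,v_1,v_2,v_3\}$ be the vertices of an inscribed regular tetrahedron. The reflection in the great circle through any two vertices interchanges the other two. Take the open hemisphere which contains $v_0$ and is bounded by the great circle through $v_1$ and $v_2$. Remove from it the closed spherical face $v_0v_1v_2$, whose angles are $2\pi/3$. What remains is a Jordan domain $\Delta$ bounded by three arcs of great circles, with angles
\[
4\pi/3\ \text{ at }v_0\,,\qquad\pi/3\ \text{ at }v_1\text{ and }v_2\,.
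\]
The closure of $\Delta$ meets $V$ only in its three corners, and the reflections in its sides preserve $V$.

Let $h(z)$ map the upper half-plane conformally onto $\Delta$, with $h(\infty)=v_0$ and $\{h(1),h(-1)\}=\{v_1,v_2\}$. By Schwarz reflection, $h$ extends to a locally injective meromorphic function on the universal covering $\widetilde X$ of $X=\C\setminus\{\pm1\}$, and this function takes no value in $V$. Its monodromy group is generated by rotations of order three about $v_1$ and $v_2$. It is therefore the rotation group of the tetrahedron, of order $12$.

On $\widetilde X$ consider the column vector
\begin{equation}\label{u}
u=(z^2-1)^{-3/2}(h')^{-1/2}\begin{pmatrix}1\\ h\end{pmatrix},\qquad {}'=\frac{d}{dz}\,.
\end{equation}
It is holomorphic and nowhere zero, because $h$ is locally injective, and it satisfies $\det(u,u')=(z^2-1)^{-3}$. Rotations of the sphere are the M\"obius transformations given by $SU(2)$. Hence there is a homomorphism $\rho\colon\pi_1(X)\to SU(2)$ with
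\[
u\circ\gamma=\rho(\gamma)u
\]
for every deck transformation $\gamma$.

Use the local coordinate $\zeta=z\mp1$ at $z=\pm1$, and $\zeta=1/z$ at $z=\infty$. Up to a rotation, $h$ is $\zeta^{1/3}$, respectively $\zeta^{4/3}$, times a non-vanishing holomorphic function. So near each of these points there is a basis $e_1,e_2$ of $\C^2$ in which
\begin{equation}\label{local}
u=\begin{cases}
\zeta^{-7/6}a(\zeta)e_1+\zeta^{-5/6}b(\zeta)e_2&\text{at }z=\pm1\,,\\
\zeta^{11/6}a(\zeta)e_1+\zeta^{19/6}b(\zeta)e_2&\text{at }z=\infty\,,
\end{cases}
\end{equation}
with $a,b$ holomorphic and non-zero at $\zeta=0$. Each of the three local monodromies has eigenvalues $e^{\pm\pi i/3}$. It has order six, and its cube is $-I$. Consequently the image of $\rho$ has order $24$.

Let $M\to X$ be the covering which corresponds to $\ker\rho$. Its compactification $\overline M$ has four points of multiplicity six over each of $1,-1,\infty$. Thus $k=12$ and $2G-2=-48+60$, that is, $G=7$. The matrix
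\[
\Psi=u\begin{pmatrix}1&z\end{pmatrix}dz
\]
is single-valued on $M$ and satisfies (C) and (R). By (\ref{local}), its leading term at every end is a non-zero constant matrix times $\zeta^{-7/6}d\zeta$, and no integral power of $\zeta$ occurs in its expansion. Since $\zeta^{1/6}$ is a local coordinate on $\overline M$, we see that $\Psi$ has a double pole without residue at every end.

It remains to close the periods. Let $F$ be a primitive of $\Psi$ on $\widetilde X$. Then
\[
F\circ\gamma=\rho(\gamma)F+C_\gamma
\]
with constant matrices $C_\gamma$. The group $\pi_1(X)$ is generated by loops $\gamma_+$ and $\gamma_-$ around $1$ and $-1$. Adding a constant matrix $N$ to $F$ adds $(I-\rho(\gamma))N$ to $C_\gamma$. As $I-\rho(\gamma_+)$ is invertible, we may assume that $C_{\gamma_+}=0$. Put $C=C_{\gamma_-}$.

\begin{lemma}\label{invertible}
The matrix $C$ is invertible.
\end{lemma}
\begin{proof}
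Suppose that $Cw=0$ for a non-zero column $w$ with entries $w_0,w_1$. Then $f=Fw$ satisfies
\[
f'=(w_0+w_1z)u\,,\qquad f\circ\gamma=\rho(\gamma)f\quad\text{for all }\gamma\in\pi_1(X)\,.
\]
Since $\det\rho=1$, the function $W=\det(f,u)$ is single-valued and holomorphic on $X$.

Near each of $1,-1,\infty$, the vector $f$ differs by a constant vector from the termwise primitive of the series for $f'$ given by (\ref{local}). Both $f$ and this primitive transform by the local monodromy. The constant vector is therefore fixed by the local monodromy, and so it is zero. Writing $f=f_1e_1+f_2e_2$, we obtain
\[
\begin{array}{lll}
f_1=O(|\zeta|^{-1/6})\,,&f_2=O(|\zeta|^{1/6})&\text{at }z=\pm1\,,\\[2pt]
f_1=O(|\zeta|^{-1/6})\,,&f_2=O(|\zeta|^{7/6})&\text{at }z=\infty\,.
\end{array}
\]
With (\ref{local}), this gives $W=O(|\zeta|^{-1})$ at $z=\pm1$ and $W=O(|\zeta|^3)$ at $z=\infty$. Thus $(z^2-1)W$ is an entire function which tends to $0$ at infinity, and $W\equiv0$.

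It follows that $f=\psi u$ for a scalar function $\psi$, and $\psi\not\equiv0$ because $f'\not\equiv0$. But then $0=\det(u,f')=\psi\det(u,u')=\psi\,(z^2-1)^{-3}$, a contradiction.
\end{proof}

Now put
\[
\Phi=i\Psi C^{-1},\qquad E=iFC^{-1},\qquad x=\Re E\,.
\]
Then $dE=\Phi$, and
\[
E\circ\gamma_+=\rho(\gamma_+)E\,,\qquad E\circ\gamma_-=\rho(\gamma_-)E+iI\,.
\]
Since $\Re(iI)=0$ and $\Re$ commutes with $SU(2)$, we have $x\circ\gamma=\rho(\gamma)x$ for both generators, and hence for all $\gamma$. So $x$ is single-valued on $M$, which is (P). The matrix $\Phi$ inherits (C), (R) and its behaviour at the ends from $\Psi$. Thus $x\colon M\to\R^4$ is an algebraic minimal surface with twelve embedded planar ends.

Its Gauss map consists of $g_1=h$ and a M\"obius transform $g_2$ of $z$. The function $h$ omits $V$, and its values at the ends lie in $V$, so $D_1=4$. The function $z$ maps $M$ onto $X$, so $D_2=3$. Finally, (\ref{degree}) gives $d_1+d_2=12+24$, whence $\tau(M)=-72\pi$.
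\qed

\section{A uniqueness theorem and further results}
Proposition \ref{count} is strong enough to characterize the tori (\ref{torus}).

\begin{theorem}\label{rigid}
Every extremal surface has $\tau(M)\le-16\pi$. Equality holds if and only if the surface is one of the $x_\lambda$, up to a reparametrization and a similarity of $\R^4$.
\end{theorem}
\begin{proof}
Assume that $d_1+d_2\le8$. We have $G\ge1$ and $k\ge3$, so (\ref{degree}) leaves only $(G,k)=(2,3)$, $(1,3)$ and $(1,4)$. All $\mu_j$ equal $2$: in the first case by (\ref{degree}), and in the others by Proposition \ref{count}. Put $P=p_1+\dots+p_k$. We shall use two observations.
\begin{enumerate}
\item[(a)] The Gauss map determines $\Phi$ up to a constant factor. Indeed, the ratio of two choices has no zeros or poles on $\overline M$.
\item[(b)] Let $\theta$ be a non-exact holomorphic differential on $M$ which some automorphism of $M$ multiplies by a non-real constant. Then $\Phi$ cannot equal $A\theta$ plus an exact form with a constant matrix $A\ne0$. Indeed, the periods of $\theta$ span $\C$ over $\R$, so (P) would give $\Re A=\Re(iA)=0$.
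\end{enumerate}

\smallskip\noindent
[Case 1] $(G,k)=(2,3)$. Each $g_i$ has multiplicity $d_i$ at all three ends, so $d_ip_1\sim d_ip_2\sim d_ip_3$. We have $d_1+d_2=8$, and $d_i\le5$ by (\ref{RH}). The degrees $3$ and $5$ would give $p_1\sim p_2$, which is impossible. Hence $d_1=d_2=4$ and $L_1\sim L_2\sim4p_j$.

The ramification divisor of $g_1$ has degree $10$, so it is $3P+r$ with $r\in M$. Thus $K\sim3P+r-2L_1$, while (\ref{degree}) gives $K\sim2L_1-2P$. Adding these, we get $P\sim2K-r\sim K+r^*$, where $r^*$ is the image of $r$ under the hyperelliptic involution. By the Riemann--Roch theorem, $r^*$ is a base point of $|K+r^*|$. After renumbering, we therefore have $p_1=r^*$ and $p_2+p_3\sim K$. Then
\[
3K+2p_1\sim K+2P\sim2L_1\sim4(p_2+p_3)\sim4K\,.
\]
So $p_1$ is fixed by the involution, and $r=p_1$. This contradicts $r\in M$.

\smallskip\noindent
[Case 2] $(G,k)=(1,3)$. Each $g_i$ has degree three and is totally branched at the three ends. Both are therefore M\"obius transforms of one function $z$. A triple covering of the sphere branched in this way is unique, so we may take $\overline M$ to be $w^3=z^2-1$, with ends at $z=\pm1,\infty$. By (a), the entries of $\Phi$ span the same space as $z^mdz/w^4$ $(m=0,1,2)$. Another basis of this space is
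\[
d\Bigl(\frac1w\Bigr)=-\frac{2z\,dz}{3w^4}\,,\qquad
d\Bigl(\frac zw\Bigr)=\frac{(z^2-3)\,dz}{3w^4}\,,\qquad
\theta=\frac{dz}{w}\,.
\]
The only pole of $\theta$ is a double pole at $z=\infty$. No function on a torus has a single simple pole, so $\theta$ is not exact. The automorphism $w\mapsto e^{2\pi i/3}w$ now gives a contradiction to (b).

\smallskip\noindent
[Case 3] $(G,k)=(1,4)$. Each $g_i$ has degree four and has multiplicity four at two of the ends. The other two ends form one fibre, with multiplicities $(3,1)$ or $(2,2)$. The ramification divisor of $g_i$ is the sum of the three exceptional fibres minus $P$, and it is equivalent to $2L_i$. Hence $L_1\sim P\sim L_2$.

Suppose that one of the maps, say $g_1$, has the fibres $4p_1$, $4p_2$ and $3p_3+p_4$. In the group law with origin $p_1$ we have
\[
4p_2=3p_3+p_4=p_2+p_3+p_4=0\,.
\]
Thus $p_4=-3p_3$, $p_2=2p_3$ and $8p_3=0$, and so $4p_4=4p_3=p_3-p_4\ne0$. It follows that $g_2$ also has multiplicity four at $p_1$ and $p_2$, and is a M\"obius transform of $g_1$. At $p_1,p_2,p_3$ both Gauss maps branch and $\Phi$ has a double pole, so the residue of $\Phi$ is a multiple of its leading coefficient. This residue has determinant zero, and it lies in $\HH$ by (P); hence it vanishes. At $p_4$ we use a substitution $A\Phi B$ to arrange $g_1(p_4)=g_2(p_4)=0$. The entry $g_1\omega$ then has a simple pole, so the residue at $p_4$ is not zero. This contradicts the residue theorem.

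Both maps therefore have a fibre of type $(2,2)$. Two $4$-cycles on four letters whose product is a double transposition must be equal, so a covering of this type is unique. We may thus assume that $\overline M=T$, that the ends lie at $t=0,\infty$, and that $g_1$ is a M\"obius transform of $s$.

The function $y=(1-s)/t^2$ has degree two. It takes the values $0,\infty$ doubly at the two ends with $t=0$, and the values $\pm i$ doubly at the two ends with $t=\infty$. Suppose that $g_2$ has multiplicity four at one end of each kind. Using the automorphisms $(t,s)\mapsto(t,-s)$ and $(t,s)\mapsto(it,s)$, we may take these ends to be $y=0$ and $y=i$. Then $g_2$ is a M\"obius transform of $y^2/(y-i)^2$. This function takes the different values $1$ and $1/4$ at the remaining two ends, which is impossible. So $g_2$ has multiplicity four either at both ends with $t=0$ or at both ends with $t=\infty$. Accordingly, it is a M\"obius transform of $s$ or of $s/t^2$.

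In the first case, (a) shows that the entries of $\Phi$ span the same space as $dt/(t^2s)$, $dt/t^2$ and $s\,dt/t^2$. By (\ref{exact}), $\Phi$ is $A\eta$ plus an exact form, with $A\ne0$. Since $\int_\alpha\eta\ne0$ and $(t,s)\mapsto(it,s)$ multiplies $\eta$ by $-i$, this contradicts (b).

In the second case, (a) shows that $\Phi$ is obtained from (\ref{torus}) by multiplication on both sides by constant invertible matrices. In vector notation this means that
\[
\phi=a_1\frac{dt}{s}+a_2\frac{s\,dt}{t^2}+a_3\,dt+a_4\frac{dt}{t^2}\,,\qquad a_j\in\C^4,
\]
where $a_1\cdot a_2=-a_3\cdot a_4\ne0$ and all other bilinear products $a_j\cdot a_l$ $(j\le l)$ vanish. By (\ref{exact}) and (\ref{torusperiod}),
\[
\Re\int_\gamma\phi=\Re\Bigl((a_1-c\,\overline{a_2})\int_\gamma\frac{dt}{s}\Bigr)\,,
\]
so (P) gives $a_1=c\,\overline{a_2}$. A similarity of $\R^4$ brings the null vector $a_2$ to $\frac12(1,-i,0,0)$. Then $a_3$ and $a_4$ are independent null vectors in the last two coordinates. An orthogonal change of these coordinates gives $a_3=\frac\lambda2(0,0,1,-i)$ with $\lambda>0$, and $a_3\cdot a_4=-c/2$ forces $a_4=-\frac{c}{2\lambda}(0,0,1,i)$. By (\ref{matrix}), $\Phi=\Phi_\lambda$.
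\end{proof}

Theorem \ref{main} also bears on the totally ramified value number $\nu_{g_i}$. In this number an exceptional value counts $1$, and any other value counts $1-1/m$, where $m$ is the least multiplicity with which it is taken on $M$. Kawakami \cite[Theorem 3.2]{Ka} proved that
\[
\frac1{\nu_{g_1}-2}+\frac1{\nu_{g_2}-2}>1
\]
for every algebraic minimal surface with $\nu_{g_1},\nu_{g_2}>2$. Kawakami and Watanabe \cite{KW} ask for the infimum $\kappa$ of the left-hand side. Their example with $\nu_{g_1}=\nu_{g_2}=5/2$ gives $\kappa\le4$.

\begin{proposition}
We have $1\le\kappa\le3/2$.
\end{proposition}
\begin{proof}
For the surface of Theorem \ref{main} (iii), neither Gauss map branches on $M$. Hence $\nu_{g_1}=4$ and $\nu_{g_2}=3$.
\end{proof}

\section{Toward further exceptional values}
Theorem \ref{HOthm} does not exclude the pairs $(D_1,D_2)=(N,3)$ with $N\ge5$, and we do not know whether they occur. The count gives the following restriction.

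\begin{proposition}
If $D_1=N\ge3$ and $D_2=3$, then $G\ge(N-1)(N-2)/2$.
\end{proposition}
\begin{proof}
By (\ref{RH}) we have $d_2\le2G-2+k$, so (\ref{degree}) gives $d_1\ge k\ge N$. Then (\ref{identity}) yields $2G-2\ge(N-3)d_1\ge N(N-3)$.
\end{proof}

For $N=3$ this is attained by the $x_\lambda$. For $N=4$ it shows, together with Theorem \ref{main} (iii), that the least possible genus lies between $3$ and $7$.

For a surface in $\R^3\subset\R^4$, the maps $g_1$ and $g_2$ differ by a rotation of the sphere, so they cannot be moved independently. The proof of Theorem \ref{rigid} shows that no extremal surface with $\tau(M)\ge-16\pi$ has Gauss maps related even by a M\"obius transformation. Our examples therefore leave Osserman's original problem open. They do show that a proof of the conjectured bound $2$ in $\R^3$ must use the relation between $g_1$ and $g_2$: completeness, finite total curvature and the period condition alone allow three exceptional values for both.

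\begin{thebibliography}{KKM}
\bibitem[CG]{CG} C. C. Chen and F. Gackstatter, Elliptische und hyperelliptische Funktionen und vollst\"andige Minimalfl\"achen vom Enneperschen Typ, Math. Ann. 259 (1982), 359--369.
\bibitem[CO]{CO} S. S. Chern and R. Osserman, Complete minimal surfaces in euclidean $n$-space, J. Analyse Math. 19 (1967), 15--34.
\bibitem[F]{F} H. Fujimoto, On the number of exceptional values of the Gauss maps of minimal surfaces, J. Math. Soc. Japan 40 (1988), 235--247.
\bibitem[HO]{HO} D. A. Hoffman and R. Osserman, The geometry of the generalized Gauss map, Mem. Amer. Math. Soc. 28 (1980), no. 236.
\bibitem[H]{H} A. Huber, On subharmonic functions and differential geometry in the large, Comment. Math. Helv. 32 (1957), 13--72.
\bibitem[Ka]{Ka} Y. Kawakami, The Gauss map of pseudo-algebraic minimal surfaces in $\R^4$, Math. Nachr. 282 (2009), 211--218; arXiv:math/0603320.
\bibitem[KKM]{KKM} Y. Kawakami, R. Kobayashi and R. Miyaoka, The Gauss map of pseudo-algebraic minimal surfaces, Forum Math. 20 (2008), 1055--1069; arXiv:math/0511543.
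\bibitem[KW]{KW} Y. Kawakami and M. Watanabe, The Gauss images of complete minimal surfaces of genus zero of finite total curvature, J. Geom. Anal. 34 (2024); arXiv:2309.06846.
\bibitem[LR]{LR} F. J. L\'opez and A. Ros, On embedded complete minimal surfaces of genus zero, J. Differential Geom. 33 (1991), 293--300.
\bibitem[Ma]{Ma} J. Matsumoto, Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$, arXiv:2602.07551.
\bibitem[MO]{MO} X. Mo and R. Osserman, On the Gauss map and total curvature of complete minimal surfaces and an extension of Fujimoto's theorem, J. Differential Geom. 31 (1990), 343--355.
\bibitem[O]{O} R. Osserman, Global properties of minimal surfaces in $E^3$ and $E^n$, Ann. of Math. 80 (1964), 340--364.
\bibitem[S]{S} H. A. Schwarz, Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt, J. Reine Angew. Math. 75 (1873), 292--335.
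\bibitem[SV]{SV} M. Soret and M. Ville, Minimal tori in $\R^4$, arXiv:2507.12914.
\end{thebibliography}

\end{document}
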